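\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\tR}{\widetilde R}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Regge trajectories and missing zeros\\ for the $sl(2)$ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every twist, the one-loop spectrum of the $sl(2)$ sector of planar $\mathcal N=4$ Yang--Mills theory is organized into trajectories analytic in the spin. The continued tree-level structure constants vanish at the spins where a trajectory lacks a local operator. These are the missing zeros that Homrich, Simmons-Duffin and Vieira found at twist three. Each trajectory is holomorphic in a right half-plane and along the real axis down to the principal series. The structure constants at complex spin are given by convergent integrals of a Baxter function, and the missing zeros occur when a zero of the quantum Wronskian escapes to infinity.
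\end{abstract}

\section{Introduction}

The one-loop anomalous dimensions of the operators $\operatorname{tr}(D_+^SZ^L)$ of planar $\mathcal N=4$ Yang--Mills theory are proportional to eigenvalues of the Hamiltonian
\begin{equation}
\mathbf H=2\sum_{j=1}^L\big[\psi(\mathbf J_{j,j+1})-\psi(1)\big].
\end{equation}
Each site of this closed chain carries the $sl(2)$ representation of lowest weight $1/2$, and $\mathbf J_{j,j+1}$ is the weight of two neighbouring sites. The integers $L$ and $S$ are called the twist and the spin.

The Baxter equation for such chains was studied by Korchemsky in 1995 \cite{Ko}, and the variables were separated by Derkachov, Korchemsky and Manashov \cite{DKM}. In 2006, Belitsky, Gorsky and Korchemsky \cite{BGK} obtained asymptotic quantization conditions at large spin. The structure constants with two protected operators were computed by Vieira and Wang \cite{VW}, see also \cite{BKV}. They were later written as integrals of Baxter polynomials \cite{JKKS,BHV}.

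In 2017, Caron-Huot \cite{CH} showed that conformal data are analytic in the spin. This raises a puzzle, because for $L\ge3$ the number of operators grows with $S$. If the operators lie on analytic trajectories, then at a given spin almost all trajectories carry no operator. In 2022, Homrich, Simmons-Duffin and Vieira \cite{HSV1} proposed that the continued structure constants vanish at these points, and confirmed this numerically for $L=3$. They continued the spectrum using non-polynomial solutions of the Baxter equation, of the kind found by Janik \cite{Ja} for $L=2$. Henriksson, Kravchuk and Oertel \cite{HKO} explained such zeros in the Wilson--Fisher theory. In 2024, the zeros for $L=3$ were derived from light-ray wave functions \cite{HSV2}, starting from a quantization condition that was guessed and tested numerically. A check at finite coupling, again for $L=3$, appears in \cite{Gr}.

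Two questions raised in \cite{HSV1} seem to have remained open. The first is whether families of higher twist have analytic continuations with the same properties. The second is how to compute structure constants from the Baxter function at complex spin, where the known integrals diverge. We answer both for all $L\geq3$, at leading order in the coupling. To our knowledge the existence of the trajectories had not been proved even for $L=3$. The half-plane of holomorphy that we obtain depends on the trajectory, see Remark~\ref{open}.

The proof uses several known techniques. We build an entire solution from two recessive ones, as Gutzwiller \cite{Gu} and Pasquier and Gaudin \cite{PG} did for the Toda chain. Like Kozlowski and Teschner \cite{KT}, we take the zeros of the quantum Wronskian as unknowns, and we use its positivity on a line to locate the zeros of a recessive solution. Integration against periodic weights is the orthogonality method of \cite{CGL,BHV}. The main new point is that, once the momentum is fixed, the weights may have one extra order of pole. Just enough of them then decay fast enough to give a positive scalar product at non-integer spin.

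Section 2 recalls the description of the local operators. Section 3 sets up the problem at complex spin and states the result. The proofs are in the Appendices. Appendix A treats the recessive solutions, Appendix B constructs the trajectories, and Appendix C identifies the local operators on them and continues the structure constants.

\section{Baxter equation approach to the $sl(2)$ chain}

\subsection{The spectrum}

Throughout, $L\ge3$, $\N=\{0,1,\dots\}$ and
\[
m=L-2,\qquad \nu=S+\tfrac{L-1}2,\qquad \beta=S+L-1 .
\]
We write $f^\pm(u)=f(u\pm i/2)$, $\nabla f=-i(f^+-f^-)$ and $f^*(u)=\overline{f(\bar u)}$. The function $f$ is real if $f=f^*$, and periodic means $i$-periodic. The Baxter equation is
\begin{equation}\label{BAX}
\nabla(u^L\nabla Q)=VQ,\qquad V(u)=S\beta\,u^m+v_1u^{m-1}+\dots+v_m .
\end{equation}
With $t=(u+\frac i2)^L+(u-\frac i2)^L-V$, it takes the familiar form
\begin{equation}\label{TQ}
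(u+\tfrac i2)^LQ(u+i)+(u-\tfrac i2)^LQ(u-i)=t(u)Q(u).
\end{equation}
The $v_a$ encode the higher conserved charges. The Bethe ansatz describes the primary states of spin $S$ by the polynomial solutions of degree $S$. Their energy and momentum are
\begin{equation}\label{energy}
E=i\,\partial_u\log(Q^+/Q^-)\big|_{u=0},\qquad e^{i\theta}=Q(i/2)/Q(-i/2).
\end{equation}
Single-trace operators have $e^{i\theta}=1$. We treat all momenta.

The Wronskian $W[f,g]=-iu^L(f^+g^--f^-g^+)$ satisfies
\begin{equation}\label{green}
\nabla W[f,g]=g\,\nabla(u^L\nabla f)-f\,\nabla(u^L\nabla g),
\end{equation}
so the Wronskian of two solutions is periodic. Let $\M_\ell$ be the space of periodic functions that tend to $0$ as $\Re u\to\pm\infty$ and whose only singularities are poles of order at most $\ell$ at $\frac i2+i\Z$. It has the basis
\[
\mu_k=\frac{\pi}{2\,k!}(-\partial_u)^{k-1}\sech^2\pi u,\qquad 1\le k<\ell .
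\]
For $\mu\in\M_\ell$, and $F$ such that $F\mu^+\to0$ at both ends of the strip $|\Im u|\le\frac12$, the residue theorem gives
\begin{equation}\label{res}
\int_\R\mu\,\nabla F\,dx=-2\pi\sum_{|\Im u|<1/2}\Res\,(F\mu^+).
\end{equation}
In particular $\int\mu_k\nabla F$ is the coefficient of $u^k$ in a polynomial $F$.

\subsection{The structure constants}

Let $u_1,\dots,u_S$ be the roots of $Q$ and $u_{jk}=u_j-u_k$. The tree-level structure constant with two protected operators depends on a bridge length $\ell$. Normalized by its value at $S=0$, it is \cite{VW,BKV}
\begin{equation}\label{Cdef}
C_\ell^2=\frac{|\mathcal A_\ell|^2}{\det\mathcal G}\prod_{j<k}\frac{u_{jk}^2}{u_{jk}^2+1},\quad
\mathcal A_\ell=\sum_{I\sqcup J}(-1)^{|J|}\prod_{k\in J}\Big(\frac{u_k-\frac i2}{u_k+\frac i2}\Big)^{\ell}\prod_{j\in I,\,k\in J}\frac{u_{jk}+i}{u_{jk}} .
\end{equation}
The sum runs over the splittings of $\{1,\dots,S\}$, and
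$\mathcal G_{jk}=\partial_{u_k}[2L\arctan2u_j+2\sum_l\arctan u_{jl}]$ is the Gaudin matrix. Formulae \eqref{BAX}, \eqref{energy} and \eqref{Cdef} define the data that we continue. Since $C_\ell^2=C_{L-\ell}^2$, we take $1\le\ell\le L/2$.

Put $\langle f\rangle_\ell=\det\big[\int x^{j-1}f\mu_k\,dx\big]_{j,k=1}^{\ell-1}$, so that $\langle1\rangle_\ell=1/(\ell-1)!$. By Andr\'eief's identity, $\langle f\rangle_\ell$ is a positive constant times
\begin{equation}\label{andreief}
\int_{\R^{\ell-1}}\prod_{j<k}x_{jk}\sinh\pi x_{jk}\;\prod_j\frac{f(x_j)\,dx_j}{\cosh^\ell\pi x_j}.
\end{equation}
If $Q$ is real and $|Q(i/2)|=1$, then
\begin{equation}\label{sov}
C_\ell^2=\frac{\Gamma(S+\ell)^2}{\Gamma(2S+L)}\,\frac{\langle Q\rangle_\ell^2}{\langle Q^2\rangle_L}.
\end{equation}
This is the leading-order formula of \cite{BHV}. We rederive it in Lemma~\ref{lsov} to fix the normalization.

\section{Continuation in the spin}

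\subsection{Baxter functions at complex spin}

Let $S$ be complex with $\Re\nu>0$. The boundary $\Re(S+L/2)=1/2$ of this region is the principal series of $sl(2)$. For every $V$, equation \eqref{BAX} has two recessive solutions
\[
R\sim(-iu)^{-\beta},\qquad \tR\sim(iu)^{-\beta},
\]
holomorphic for $\Im u>-\frac12$ and $\Im u<\frac12$ respectively. For real parameters, $\tR=R^*$. Set
\[
\kappa=\lim_{u\to0}(-iu)^LR(u-\tfrac i2),\qquad \tk=\lim_{u\to0}(iu)^L\tR(u+\tfrac i2).
\]
When $\kappa\tk\neq0$, we define the normalized quantum Wronskian
\begin{equation}\label{omega}
\omega=\frac{i}{\kappa\tk}\,W[R,\tR]^+\in\M_L,\qquad \omega_\pm=\lim_{x\to\pm\infty}e^{2\pi|x|}\omega(x).
\end{equation}
Near the origin $\omega^+=-u^{-L}+\dots$, so $\omega-2\pi\mu_{L-1}\in\M_{L-1}$. If $\omega_+\omega_-\neq0$, then $\omega$ has $m$ zeros $\delta_a$ modulo $i$, and
\begin{equation}\label{factor}
\omega(u)=\frac{\pi^L}{\cosh^L\pi u}\prod_{a=1}^m\frac{\sinh\pi(u-\delta_a)}{\cosh\pi\delta_a},\qquad
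\omega_+\omega_-=\frac{(-1)^m16\pi^{2L}}{\prod_a\cosh^2\pi\delta_a}.
\end{equation}

We call an entire solution $Q$ of \eqref{BAX} a \emph{Regge solution} of momentum $\theta\in\R$ if
\begin{itemize}
\item[(i)] $W[Q,R]$ is a non-zero constant, denoted $\alpha$;
\item[(ii)] in every horizontal strip, $Q=O(|u|^Ae^{2\pi|\Re u|})$ for some $A$;
\item[(iii)] $Q(\pm i/2)=e^{\pm i\theta/2}$.
\end{itemize}
By Lemma~\ref{lform}, there are then constants $b_\pm$ such that
\begin{equation}\label{asym}
Q(u)=b_\pm e^{\pm2\pi u}R(u)+O(|u|^A),\qquad \Re u\to\pm\infty .
\end{equation}

\subsection{Quantization conditions}

A \emph{label} is a sequence $n=(n_1<\dots<n_m)$ contained in $\Z$ or in $\Z+\frac12$. To it we attach
\begin{equation}\label{label}
k_a=n_a-\frac1L\sum_jn_j,\qquad e^{i\theta}=(-1)^{L+1}e^{2\pi ik_1},\qquad S_n=2\max_a|n_a|-m+1 .
\end{equation}
Consider the solution
\begin{equation}\label{ansatz}
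Q=\frac{\varepsilon}{\omega}\Big(\frac R\kappa-e^{2\pi ik_1}\frac{\tR}{\tk}\Big),\qquad \varepsilon=-(-i)^Le^{-i\theta/2}.
\end{equation}
It satisfies (i)--(iii), with $\alpha=i\kappa/\varepsilon$, but in general it has poles at $\delta_a+i\Z$. They cancel if
\begin{equation}\label{qc}
\Theta_a:=-i\log\frac{R(\delta_a)}{\kappa}+i\log\frac{\tR(\delta_a)}{\tk}=2\pi k_a,\qquad a=1,\dots,m .
\end{equation}
For large $\Re S$ we solve these equations for the $\delta_a$. Their leading form, $4\delta_a\log\nu\simeq2\pi k_a$, agrees with the asymptotic conditions of \cite{BGK}.

\subsection{Trajectories and their zeros}

For a Regge solution the denominator of \eqref{sov} diverges in general. We replace it by the convergent integral
\begin{equation}\label{Ddef}
D=\int_{\R^m}\prod_{j<k}x_{jk}\sinh\pi x_{jk}\;\prod_{j=1}^m\frac{Q(x_j)^2\,dx_j}{\cosh^{L+1}\pi x_j},
\end{equation}
and define
\begin{equation}\label{Ccont}
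C_\ell^2=\frac{\Gamma(S+\ell)^2}{\Gamma(2S+L-1)}\;c_\ell,\qquad
c_\ell=N_L\,\omega_+\omega_-\,\frac{\langle Q\rangle_\ell^2}{D}.
\end{equation}
The constant $N_L\neq0$ depends only on $L$. It is fixed by $C_\ell^2=1$ for $S=0$, $Q=1$.

\begin{thm}\label{main}
Let $L\ge3$. For each label $n$ there is a holomorphic family $(V_n,Q_n)$ of Regge solutions of momentum $\theta$. It is defined on a domain $\Omega_n$ that contains a half-plane $\Re S>s_n$ and the whole half-line $S>-\frac{L-1}2$, and it is real on this half-line. These families have the following properties.
\begin{itemize}
\item[(a)] For each $S\in\N$, the $Q_n$ with $S\in S_n+2\N$ are exactly the Baxter polynomials of spin $S$, each occurring once. For real $S$ and $n\ne n'$ one has $V_n\neq V_{n'}$.
\item[(b)] The coefficients of $V_n$, the energy \eqref{energy} and the functions $c_\ell$ are holomorphic in $\Omega_n$ and polynomially bounded in the half-plane. For $S\in S_n+2\N$, formula \eqref{Ccont} agrees with \eqref{Cdef}. No other functions that are holomorphic and polynomially bounded in a right half-plane take the same values on $S_n+2\N$.
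\item[(c)] Every $c_\ell$ vanishes at all the missing spins $S=S_n-2,\,S_n-4,\dots$ in the half-line. The function $c_1$ has no other zeros on the half-line, and each of these zeros has order one or two.
\end{itemize}
\end{thm}

The mechanism is the following identity, which holds along the real half-line:
\begin{equation}\label{key}
-i\alpha\,\omega_\pm b_\pm=1-e^{2\pi in_1\mp i\pi\beta}.
\end{equation}
The right side vanishes for $S\in S_n+2\Z$. At such a spin, either $b_+=b_-=0$ and $Q$ is a polynomial, or $\omega_+\omega_-=0$ and the structure constants vanish. We show that the first case occurs exactly for $S\ge S_n$.

For $L=3$, formula \eqref{Ccont} reads
\[
C_1^2=\frac4{3\pi}\,\frac{\Gamma(S+1)^2}{\Gamma(2S+2)}\Big(\cosh^2\pi\delta_1\int_\R\frac{Q(x)^2\,dx}{\cosh^4\pi x}\Big)^{-1}.
\]
For $S=2$ and $n=0$ one has $Q=\frac12-2u^2$ and $\delta_1=0$, which gives the known value $1/6$. The labels $n=\pm3$ give the second family of \cite{HSV1}, with $S_n=6$. Its zeros at $S=4$ and $S=2$ were observed there. The theorem also gives the zero at $S=0$, which that paper left undecided.

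\appendix

\section{Properties of the recessive solutions}

\subsection{Analytic properties}

\begin{lem}\label{lrec}
Let $\Re\nu>0$. There is a unique solution $R$ of \eqref{BAX}, holomorphic for $\Im u>-\frac12$, such that $R=(-iu)^{-\beta}(1+O(1/u))$ as $u\to\infty$ in every half-plane $\Im u\ge-c$. There is a second solution $T$, holomorphic for $\Im u>-\frac12$ and of polynomial growth in these half-planes, with $W[T,R]=1$. Locally in $(\nu,v)$, both are holomorphic in the parameters and the bounds are uniform. Their only singularities are poles of order at most $L$ at $-\frac i2-i\N$.
\end{lem}

\begin{proof}
Put $R_0=(-iu)^{-\beta}$. Then $\nabla(u^L\nabla R_0)-VR_0=eR_0$ with $e=O(u^{m-1})$. By \eqref{green}, $R=R_0w$ is a solution if
\[
w=1-\nabla^{-1}p^{-1}\nabla^{-1}(eR_0^2w),\qquad p=u^LR_0^+R_0^-,
\]
where $\nabla^{-1}f=-i\sum_{j\ge0}f(u+ij+\frac i2)$. We have $eR_0^2=O(|u|^{-2-2\Re\nu})$ and $|p|\asymp|u|^{1-2\Re\nu}$. So the operator on the right maps bounded functions to functions that are $O(1/u)$, and it is a contraction on a high half-plane. Equation \eqref{TQ} continues $R$ downwards and preserves the asymptotics. The only division by zero occurs in passing to the point $-i/2$.

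The Wronskian of two solutions with these asymptotics is periodic and $O(|u|^{-2\Re\nu})$, hence zero. This gives uniqueness. For $T$, let $F$ be a primitive of $1/(u^LR^+R^-)$ in a high half-plane, and put $\Sigma(u)=\int F(u+x)\mu_1(x)\,dx$. By \eqref{res}, $\nabla\Sigma=F'$. Take $T=R\Sigma$.
\end{proof}

The solution $\tR$ is obtained by the reflection $u\to-u$. The function $W[R,\tR]$ is periodic, is $O(|u|^{-2\Re\nu})$ in horizontal strips, and behaves as $i\kappa\tk u^{-L}$ at the origin. This justifies \eqref{omega}.

Let $\mathcal P$ be the space of functions $b=b_0+b_+e^{2\pi u}+b_-e^{-2\pi u}$.

\begin{lem}\label{lform}
A Regge solution has the form $Q=\alpha T+bR$ with $b\in\mathcal P$. A function of this form is entire as soon as it is regular at $-i/2$. If it is entire and $\alpha\ne0$, then $\kappa\neq0$, $Q(i/2)\ne0$, and no function $b'R$ with $0\neq b'\in\mathcal P$ is entire. In particular $V$ determines a Regge solution up to a factor.
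\end{lem}

\begin{proof}
The function $b^+=W[T,Q]$ is periodic and entire, so (ii) gives $b\in\mathcal P$. The second claim follows from \eqref{TQ}. Evaluating $W[Q,R]$ at $0$ gives $\alpha=i^{L-1}Q(i/2)\kappa$. If $\alpha\neq0$, then $R$ has a pole of order $L\ge3$, whereas $b'$ has at most double zeros.
\end{proof}

\subsection{Bounds at large spin}

\begin{propn}\label{plarge}
Let $V=S\beta\prod_a(u-\tau_a)$ with $|\tau_a|\le\frac14$. As $\Re\nu\to+\infty$, with $\Im\nu$ arbitrary, $\kappa$ is non-zero and
\begin{equation}\label{limit}
\nu^{1-2iu}\frac{R(u)}\kappa\longrightarrow g(u)=\Gamma(\tfrac12-iu)^L\prod_{a=1}^m\frac{\Gamma(\frac12+i\tau_a)}{\Gamma(1-iu+i\tau_a)},
\end{equation}
uniformly in $\tau$ and locally uniformly in $u\notin-\frac i2-i\N$. Moreover, for some $A$,
\begin{equation}\label{realbound}
|R(x)/\kappa|\le|\nu|^A(1+|x|)^{-m},\qquad x\in\R .
\end{equation}
The reflected statements hold for $\tR$.
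\end{propn}

\begin{proof}
\emph{A differential equation.} Let $s=2\sinh(r/2)$ and consider
\[
s\,\partial_r^L(sf)=S\beta\prod_a(\partial_r+i\tau_a)f .
\]
The exponents at $r=0$ are $0,\dots,m-1$, $-S-1$ and $\beta-1$. Let $f$ be a Frobenius solution with exponent $\beta-1$. For large $\Im u$, the integral $I(u)=\int_0^\infty e^{iur}f\,dr$ solves \eqref{BAX}. By Watson's lemma and the uniqueness argument of Lemma~\ref{lrec}, $I$ is a multiple of $R$.

Change variables by $e^{-r/2}=\tanh(\rho/2)$, so that $s=2/\sinh\rho$ and $\partial_r=-s^{-1}\partial_\rho$. We work in the region $\Re\rho>0$, $|\Im\rho|<\pi/4$, where $\gamma=\coth\rho$ satisfies $1\le|\gamma|\asymp1+1/|\rho|$. The equation becomes $\mathsf Af=S\beta\,\mathsf Bf$, where $\mathsf A$ and $\mathsf B$ are monic operators in $\partial_\rho$ of orders $L$ and $m$, independent of $\nu$. In both, the coefficient $j$ places below the top is a polynomial of degree at most $j$ in $\gamma$ and $s$. Divide $\mathsf A$ on the right by $\mathsf B$ and put $w=\mathsf Bf$. Then
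\[
w''=\nu^2w+O(\gamma)w'+O(\gamma^2)w+\sum_{j<m}O(\gamma^{L-j})f^{(j)} .
\]
Let $X$ have the components $X_j=\gamma^{m-j}f^{(j)}$ for $0\le j<m$, and $X_\pm=w\pm w'/\nu$. Wherever $|\gamma|\le|\nu|$,
\begin{equation}\label{system}
X'=(\nu\Lambda+B)X,\qquad \Lambda=\operatorname{diag}(0,\dots,0,1,-1),\qquad\|B\|\le K|\gamma|,
\end{equation}
with $K\ge1$ independent of $\nu$ and $\tau$.

\emph{Decay.} Take a path $\rho(\sigma)$, parametrized by arc length, that ends horizontally at $+\infty$. Suppose that $\lambda:=\Re(\nu\,d\rho/d\sigma)\ge10K|\gamma|$ along it. Write $X=(X_\perp,X_-)$. Then
\[
\partial_\sigma|X_-|\le-\lambda|X_-|+K|\gamma||X|,\qquad \partial_\sigma|X_\perp|\ge-K|\gamma||X| .
\]
If $|X_\perp|>|X_-|$ at one point, this persists, and $X_\perp$ decays at a rate at most $\lambda/7$. That is impossible, because $X=O(e^{-\Re\nu\,\Re\rho})$ at infinity. Hence
\begin{equation}\label{cone}
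|X_\perp|\le|X_-|,\qquad \partial_\sigma|X_-|\le-\tfrac12\lambda|X_-| .
\end{equation}

Let $\varphi=\frac12\arg\nu$. Use the path that runs straight from $0$ to $e^{-i\varphi}$ and then horizontally. On these two parts $\lambda\ge|\nu|/\sqrt2$ and $\lambda=\Re\nu$ respectively. So \eqref{cone} holds for $|\nu\rho|\ge M$, where $M$ is a large constant. Normalize $f$ by $|X|=1$ at the point of the path where $|\nu\rho|=M$.

For $|\nu\rho|\le M$, the vector $Y=(\nu^m(\rho\partial_\rho)^jf)_{j<L}$ solves a system $\rho Y'=O(1)Y$, and $|Y|\asymp|X|$ when $|\nu\rho|=M$. Gronwall's inequality gives $|Y|\le C|\nu\rho|^{-K'}$ for $|\nu\rho|\le M$ and $|\arg\rho|\le\pi/4$.

\emph{The limit.} For $\Im u>K'$, write
\[
I(u)=\int\tanh(\rho/2)^{-2iu}f\,\frac{2\,d\rho}{\sinh\rho}
\]
along the path above, and put $\xi=\nu\rho$. By \eqref{cone} the horizontal part is exponentially small in $|\nu|$. On the first part, $|\nu^mf|\le C|\xi|^{-K'}e^{-c|\xi|}$ with $c>0$.

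Pass to a subsequence along which $\varphi$, $\tau$ and the data $Y$ at $|\xi|=M$ converge. The equation in $\xi$ converges as well, so $\nu^mf$ tends to a non-zero function of $\xi$. By dominated convergence, $\nu^{m-2iu}I(u)$ tends to a Mellin transform $G\not\equiv0$ along the ray $\arg\xi=\varphi$. Since $|\varphi|\le\pi/4$, it is $O(e^{\pi|\Re u|/2})$ in horizontal strips. Equation \eqref{TQ} gives
\[
(u-\tfrac i2)^LG(u-i)=-\prod_a(u-\tau_a)\,G(u),
\]
and $g$ solves the same equation. By Stirling's formula the periodic entire function $G/g$ is $o(e^{2\pi|\Re u|})$, so it is a non-zero constant. Equation \eqref{TQ} propagates the convergence downwards. Reading off the pole at $-i/2$ gives \eqref{limit} along the subsequence. Every sequence has such a subsequence, so \eqref{limit} holds, and the pole coefficient of $I$ has modulus at least $c|\nu|^{1-m}$.

\emph{The real line.} Now let $\rho$ be real. Between $M/|\nu|$ and $M/\Re\nu$, \eqref{system} gives $|X|\le|\nu|^{A}$ for some $A$. Beyond $M/\Re\nu$, \eqref{cone} applies. For $j\le m$ we have $\partial_r^jf=O(e^{j\rho}|X|)$ if $|\nu\rho|\ge M$, and $\partial_r^jf=O(|Y|)$ otherwise. Integrating by parts $m$ times in $r$, we bound $I$ by a power of $|\nu|$ times $(1+|u|)^{-m}$ on two lines $\Im u=N,N+1$, where $N>K'$ is an integer. Each of the $N$ steps down to the real line by \eqref{TQ} costs a factor $O(|\nu|^2)$. This proves \eqref{realbound}.
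\end{proof}

\section{Existence and uniqueness of the trajectories}

Fix a label $n$.

\subsection{Large spin}

\begin{propn}\label{pexist}
For $\Re S$ large, equations \eqref{qc} have a unique solution with all $\tau_a$ small. It is holomorphic in $S$ and real for real $S$. It satisfies
\begin{equation}\label{deltaas}
\delta_a=\frac{\pi k_a/2+o(1)}{\log\nu},\qquad \tau_a=o(1),\qquad E=4\log\nu+O(1),
\end{equation}
and \eqref{ansatz} is a Regge solution.
\end{propn}

\begin{proof}
Insert \eqref{limit} in \eqref{omega} and use the reflection formula for $\Gamma$. One finds that $\omega$ tends to the expression \eqref{factor} with $\tau_a$ in place of $\delta_a$. So the holomorphic map $\prod(u-\tau_a)\mapsto\prod(u-\delta_a)$ tends uniformly to the identity. For large $\Re\nu$ it has a holomorphic inverse on a fixed neighbourhood of $u^m$. We may therefore regard $V$ as a function of $\delta$ in a fixed small polydisc.

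Choose the branches in \eqref{qc} so that $\log[(\frac12-iu)^LR/\kappa]$ vanishes at $-i/2$ and $\log[(\frac12+iu)^L\tR/\tk]$ vanishes at $i/2$. By \eqref{limit},
\[
\Theta_a=4\delta_a\log\nu+\phi_a(\delta),
\]
where the $\phi_a$ are holomorphic and uniformly bounded, and $\phi_a(0)\to0$. Hence $\delta\mapsto(2\pi k-\phi(\delta))/(4\log\nu)$ is a contraction of a smaller polydisc. Its fixed point is holomorphic in $\nu$ and obeys the first two estimates in \eqref{deltaas}. For real $\nu$ it is real, by uniqueness.

The $\delta_a$ are distinct, so they are simple zeros of $\omega$. Since $\omega(\delta_a)=0$, the solutions $R$ and $\tR$ are proportional on the whole lattice $\delta_a+i\Z$. Thus \eqref{qc} cancels all the poles of \eqref{ansatz}. For real $\nu$, $Q$ is a multiple of a real function, and (iii) makes it real.

Finally, near $-i/2$ only the first term of \eqref{ansatz} contributes to $Q'/Q$, and near $i/2$ only the second. The periodic contribution of $\omega\cosh^L\pi u$ cancels in \eqref{energy}. The estimate for $E$ then follows from \eqref{limit}.
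\end{proof}

\subsection{The phase of the recessive solution}

For real parameters and real $x$, \eqref{omega} reads
\begin{equation}\label{positive}
|R^-(x)|^2-|R^+(x)|^2=-|\kappa|^2x^{-L}\omega^+(x).
\end{equation}
When $R$ has no zeros in $\Im u\ge-\frac12$, we let $\log R$ be the branch equal to $-\beta\log(-iu)+O(1/u)$ at infinity.

\begin{lem}\label{lphase}
For large real $S$, the solution $R$ on the trajectory has no zeros in $\Im u\ge-\frac12$, and $\Im\log R(\delta_a)=\pi n_a$.
\end{lem}

\begin{proof}
\emph{Absence of zeros.} On bounded sets this follows from \eqref{limit}. For large $|u|$, put $z=-iu$ and $w=z^{(L-1)/2}R$. With $\Delta f=f(z+\frac12)-f(z-\frac12)$, the Baxter equation becomes $\Delta(p\,\Delta w)=Uw$, where
\[
p=z\big(1-\tfrac1{4z^2}\big)^{-(L-1)/2},\qquad U=\nu^2\big(z^{-1}+o(1)\,z^{-2}\big).
\]
The $o(1)$ refers to $\nu\to\infty$ and is uniform in $|z|\ge2$. For large $|z|$ we have $\Re p\ge0$ if $\Re z\ge0$, because $p$ is imaginary on the imaginary axis and $p'\to1$. Also $\Re U>0$ if $\Re z\ge\frac12$. Suppose that $w(z)=0$ with $\Re z\ge-\frac12$ and $|z|$ large. Summation by parts gives
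\[
\sum_{j\ge1}U(z+j)|w(z+j)|^2+\sum_{j\ge0}p(z+j+\tfrac12)\,|w(z+j+1)-w(z+j)|^2=0 .
\]
The real part of the left side is positive, a contradiction.

\emph{A sum rule.} Let $F=\log R$ and $\chi=\lim_{y\downarrow-1/2}\Im F(iy)$, which is an argument of $\kappa$. We claim that
\begin{equation}\label{sumrule}
\sum_a\Im F(\delta_a)=L\chi .
\end{equation}
On the real line put $h=\Re F^-$ and $\epsilon=\Re(F^+-F^-)$. By \eqref{positive} and \eqref{factor}, $\epsilon$ is negative and exponentially small at infinity, and
\[
2h+\log(1-e^{2\epsilon})=\text{const}+\sum_a\log\cosh\pi(x-\delta_a)-L\log(x\sinh\pi x).
\]
Differentiate, multiply by $\epsilon$ and integrate, taking the principal value at $0$. The second term on the left contributes zero, since it gives the differential of a function of $\epsilon$ that is continuous on $[-\infty,0]$. The first also contributes zero. Indeed, on a line raised by $\eta>0$ we have $h'\in L^2$, and $\epsilon$ is the image of $h'$ under the bounded antisymmetric Fourier multiplier $(e^{-|k|}-1)/(ik)$. Letting $\eta\to0$ gives the principal value. Therefore
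\begin{equation}\label{pv}
\sum_a\int\epsilon\,\pi\tanh\pi(x-\delta_a)\,dx=L\;\mathrm{p.v.}\!\int\epsilon\,\big(\pi\coth\pi x+1/x\big)\,dx .
\end{equation}

For $|\Im y|<\frac12$, integrate $F(u)\,\pi\coth\pi(u-y)$ around the rectangle $|\Re u|\le X$, $|\Im u|\le\frac12$. Since $\Im(F(X)+F(-X))\to0$, we get
\[
\int\Re\big[(F^+-F^-)\,\pi\tanh\pi(x-y)\big]dx=2\pi\Im F(y).
\]
So the left side of \eqref{pv} is $2\pi\sum_a\Im F(\delta_a)$. Next take $y=-\frac i2+i\eta$, and add the identity $\int(F^+-F^-)\,dx/(x+i\eta)=0$, obtained by closing the contour upwards. The total kernel is $2x/(x^2+\eta^2)$ plus a part that is regular at $x=\eta=0$. Letting $\eta\to0$ shows that the right side of \eqref{pv} is $2\pi L\chi$. This proves \eqref{sumrule}.

Conditions \eqref{qc} say that $\Im F(\delta_a)=\pi k_a+\chi$. Then \eqref{sumrule} gives $\chi=\frac\pi2\sum k_a=\frac\pi L\sum n_a$, and the lemma follows.
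\end{proof}

With $\zeta=e^{2\pi in_1}=\pm1$, we obtain $e^{2\pi ik_1}\kappa/\tk=\zeta$. So \eqref{ansatz} becomes
\begin{equation}\label{jump}
-i\alpha\,\omega\,Q=R-\zeta\tR .
\end{equation}
This identity persists under analytic continuation in $S$. Letting $u\to\pm\infty$ in it gives \eqref{key}.

\subsection{Real spin}

Let $\mathcal N\subset\M_{L+1}$ be the subspace of functions that are $O(e^{-4\pi|x|})$. It has dimension $m$ and the basis $e^{\pi(2k-m-1)x}/\cosh^{L+1}\pi x$, $1\le k\le m$. Up to a non-zero constant, $D$ is the determinant of the pairing $\int pQ^2\mu$ between polynomials $p$ of degree less than $m$ and $\mu\in\mathcal N$. These integrals converge for $\Re\nu>0$, by \eqref{asym}.

\begin{lem}\label{lift}
A real Regge solution at a real $\nu>0$ lies in a holomorphic family of Regge solutions of the same momentum, parametrized by $\nu$. This family contains all nearby such solutions.
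\end{lem}

\begin{proof}
Rescale $Q$ so that $Q=T+bR$. The unknowns $(v,b)$ have $m+3=L+1$ components. There are $L+1$ holomorphic equations: the principal part at $-i/2$ vanishes, and $Q(i/2)$ equals $e^{i\theta}$ times the constant Laurent coefficient at $-i/2$. We show that their linearization at fixed $\nu$ is injective.

Let $(\dot V,\dot b)$ be in the kernel, and put $F=W[\dot Q,Q]$. By \eqref{green}, $\nabla F=\dot VQ^2$. The momentum condition gives $F=O(u^{L+1})$ at $0$. Lemma~\ref{lrec} and Cauchy's estimates in the parameters give $F=O(e^{4\pi|\Re u|}|u|^{-2\nu})$ at infinity. So \eqref{res} yields
\[
\int\dot VQ^2\mu\,dx=0\qquad\text{for all }\mu\in\mathcal N .
\]
Since $Q$ is a multiple of a real function, $D\neq0$ by \eqref{Ddef}. Hence $\dot V=0$. Then $\dot Q=\dot bR$ is entire, and $\dot b=0$ by Lemma~\ref{lform}. The implicit function theorem applies.
\end{proof}

\begin{propn}\label{preal}
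The family of Proposition~\ref{pexist} continues analytically, as a family of real Regge solutions, to all $\nu>0$. For $n\neq n'$ one has $V_n\neq V_{n'}$ at every $\nu>0$.
\end{propn}

\begin{proof}
Suppose that it continues to $(\nu_*,\infty)$, with $\nu_*>0$. By \eqref{key}, $b_+b_-\neq0$ on some interval $(\nu_*,\nu_*+\eta)$. We work on this interval.

\emph{$V$ is bounded.} The function $Q$ has no zeros on the lines $\Im u=\pm\frac12$. Otherwise reality would give $Q^+(x)=Q^-(x)=0$ for some real $x$, which contradicts (i) if $x\ne0$ and (iii) if $x=0$. Together with \eqref{asym}, this shows that the number $Z$ of zeros of $Q$ in $|\Im u|<\frac12$ is constant.

Let $f=u^L\nabla Q$. Then $\nabla f=VQ$ has at most $m+Z$ sign changes on $\R$. By \eqref{res},
\[
(\nabla f)*\sech^4\pi x=\frac1{3\pi^3}(4\pi^2-\partial^2)f' .
\]
The kernel $\sech^4\pi x$ is a P\'olya frequency function, since its Fourier transform is a multiple of $|\Gamma(2+ik/2\pi)|^2$. By Schoenberg's theorem \cite{HW}, convolution with such a kernel does not increase the number of sign changes. Rolle's theorem, applied to $\partial$ and $\partial\pm2\pi$, now shows that $f$ has at most $m+Z+3$ sign changes. As $\nabla Q=2\Im Q^+$ on $\R$, the oscillation of the continuous argument of $Q^+$ is bounded independently of $\nu$.

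Write $Q=\text{const}\cdot p\,e^G$ in the closed strip. Here $p$ is a real polynomial of degree $Z$ with unit coefficient vector, and $G$ is real and holomorphic with $G(0)=0$. By \eqref{asym}, $\Im G(x+iy)\to\pm2\pi y$ as $x\to\pm\infty$. The argument of $p^+$ varies by at most $\pi Z$. So $\Im G$ is uniformly bounded on the boundary of the strip, hence in the strip, and $G'$ is uniformly bounded on $\R$.

Along a subsequence of any sequence $\nu\downarrow\nu_*$, the functions $pe^G$ therefore converge on $\R$ to some $\hat Q\not\equiv0$, under a common exponential bound. For $\psi=e^{-(x-c)^2}$, shifting contours gives $\int VQ\psi=\int Q\,\nabla(u^L\nabla\psi)$. If $V$ were unbounded, a limit $\hat V\ne0$ of $V/\|V\|$ would satisfy $\int\hat V\hat Q\psi=0$ for all real $c$. This is impossible.

\emph{The limit is a Regge solution.} Choose $\nu_j\downarrow\nu_*$ along which $V$ converges. Multiply $Q$ by a positive number so that $(\alpha,b)$ has unit norm, and pass to a further subsequence. The limit $Q_*=\alpha T+bR$ is a non-zero real entire solution with $Q_*(i/2)=e^{i\theta}Q_*(-i/2)$.

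Suppose that $\alpha=0$. Then $bR=b^*\tR$. If $R$ had a pole at $-i/2$, then $b(\pm i/2)=0$ and hence $Q_*(\pm i/2)=0$. So $b$ would have a double zero at $-i/2$, and would be a multiple of $\cosh^2\pi u$. This would make $R$ a multiple of $\tR$, which is regular at $-i/2$. Hence $R$ is entire. The relation $R=(b^*/b)\tR$, with the maximum principle near the poles of $b^*/b$, shows that $R\to0$ in the lower half-plane too. Liouville's theorem gives $R=0$, which is absurd.

Thus $\alpha\neq0$, and by Lemma~\ref{lform} a real multiple of $Q_*$ is a Regge solution. The family that Lemma~\ref{lift} passes through it contains our solutions at $\nu_j$ for large $j$. It therefore continues our family beyond $\nu_*$, and the continuation is real by analyticity.

Finally, suppose $V_n=V_{n'}$ at some $\nu>0$. By Lemma~\ref{lform} the two Regge solutions are proportional. By Lemma~\ref{lift}, $V_n=V_{n'}$ nearby, hence for all $\nu>0$. Then \eqref{deltaas} gives $k=k'$, and $n=n'$ because $n_a=k_a+\frac12\sum_jk_j$.
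\end{proof}

\section{Local operators and structure constants}

\subsection{Polynomial solutions}

\begin{propn}\label{ppoly}
For $S\in S_n+2\N$, $Q_n$ is a polynomial of degree $S$ with distinct real roots, and $\omega_+\omega_-\neq0$. Every polynomial solution of degree $S$ arises from exactly one label in this way. At the missing spins, $\omega_+\omega_-=0$.
\end{propn}

\begin{proof}
Consider the following property of a point on the real trajectory: $R$ has no zeros in $\Im u\ge-\frac12$, and $\omega$ has $m$ real zeros $\delta_a$ with $\Im\log R(\delta_a)=\pi n_a$. It holds for large $S$ by Lemma~\ref{lphase}. We show that it holds whenever $\beta>2\max|n_a|$.

The property is open. The $\delta_a$ are distinct, so they remain real zeros of the real function $\omega$. The absence of zeros of $R$ is stable by Lemma~\ref{lrec}. By \eqref{jump}, $\Im\log R(\delta_a)$ lies in $\pi(n_1+\Z)$, so it is locally constant.

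It is also closed in the range $\beta>2\max|n_a|$. At a limit point, all zeros of $\omega$ are real modulo $i$, by Hurwitz's theorem. So the right side of \eqref{positive} is positive, and $R$ has no zeros on $\Im u=-\frac12$. By Hurwitz's theorem it has none above that line either. Near the limit point, $\Im\log R(x)\to\pm\pi\beta/2$ uniformly as $x\to\pm\infty$. Since $|n_a|<\beta/2$, the $\delta_a$ stay bounded, and the property passes to the limit.

For $S\in S_n+2\N$ we have $\beta\ge2\max|n_a|+2$, so $\omega_+\omega_-\neq0$. The right side of \eqref{key} vanishes, so $b_\pm=0$. Then $Q=\alpha T+b_0R$ has polynomial growth in the upper half-plane, and by reality in the lower one. It is thus a polynomial, and \eqref{BAX} forces its degree to be $S$. On $\R$, the function $\Im\log R$ takes each of the $S+m$ values in $\pi(n_1+\Z)$ that lie strictly between $\pm\pi\beta/2$. By \eqref{jump}, the $S$ values other than the $\pi n_a$ are taken at roots of $Q$.

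For given $S\in\N$, the labels with $S\in S_n+2\N$ are the $m$-element subsets of $\{-\frac{S+m-1}2,\dots,\frac{S+m-1}2\}$. By Proposition~\ref{preal} they give $\binom{S+m}m$ distinct polynomial solutions. There are no others. Indeed, for solutions $Q_1,Q_2$ of degree $S$, \eqref{green} and \eqref{res} give $\int(V_1-V_2)Q_1Q_2\mu=0$ for $\mu\in\M_{L-1}$. So $\langle Q_1Q_2\rangle_{L-1}=0$ if $V_1\ne V_2$. Taking $Q_2=Q_1^*$ in \eqref{andreief} shows that $V_1$ is real. It determines the monic $Q_1$, which is therefore real too. The products $\prod_{j=1}^mQ(x_j)$ are thus orthogonal for a positive measure. They lie in the space of symmetric polynomials of degree at most $S$ in each variable, which has dimension $\binom{S+m}m$.

At a missing spin, $Q_n$ is not a polynomial. For $S<0$ there are no polynomial solutions, and for $S\ge0$ they all lie on other trajectories. So $b_+\neq0$ or $b_-\ne0$, and \eqref{key} gives $\omega_+\omega_-=0$.
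\end{proof}

\subsection{Determinant formulae}

The idea of treating the norm as an overlap with doubled roots is due to Kostov and Matsuo \cite{KM}.

\begin{lem}\label{lsov}
Formula \eqref{sov} holds.
\end{lem}

\begin{proof}
For $f$ monic of degree $N$, let $\mathcal R_\ell[f]$ be the modulus of the determinant of $g\mapsto\nabla(u^\ell g)\bmod f$ on polynomials of degree less than $N$. This is also the modulus of the determinant of $(g,r)\mapsto\nabla(u^\ell g)+rf$, where $\deg r<\ell-1$. Compose the latter map with the inverse of $\nabla$ that takes values in polynomials without constant term. This inverse is triangular with determinant $1/(N+\ell-1)!$, and the composite sends $g$ to $u^\ell g$. By \eqref{res},
\begin{equation}\label{dual}
\mathcal R_\ell[f]=(N+\ell-1)!\;|\langle f\rangle_\ell| .
\end{equation}

Take $Q$ monic. Evaluating at its roots and expanding the determinant by rows gives $\mathcal R_\ell[Q]=|Q(i/2)|^\ell|\mathcal A_\ell|$.

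To compute $\mathcal R_L[Q^2]$, write $g=Q^+p^-+(Q^-q^+-Q^+q^-)$ with $\deg p,\deg q<S$. The determinant of $(p,q)\mapsto g$ is the resultant of $Q^+$ and $Q^-$, of modulus $\Pi=\prod_{j<k}(u_{jk}^2+1)$. Put $U=(u+\frac i2)^LQ(u+i)$ and $\mathcal B=\nabla u^L\nabla-V$. Under $g\mapsto\nabla(u^Lg)$, the first term goes to $-iUp$ modulo $Q$. By \eqref{green}, the second goes to $iQ\,\mathcal Bq$. Hence
\[
\Pi\,\mathcal R_L[Q^2]=\prod_j|U(u_j)|\cdot|\det(\mathcal B\bmod Q)| .
\]
For $q_k=Q/(u-u_k)$, one has
\[
(\mathcal Bq_k)(u_j)=\partial_{u_k}[U(u_j)+U^*(u_j)]=-iU(u_j)\,\mathcal G_{jk}.
\]
Moreover $|\det q_k(u_j)|=\prod_{j<k}u_{jk}^2$ and $\prod_j|U(u_j)|=|Q(i/2)|^L\Pi$. So
\[
\mathcal R_L[Q^2]=|Q(i/2)|^{2L}\,\Pi\,\det\mathcal G\Big/\prod_{j<k}u_{jk}^2 .
\]
By \eqref{Cdef} and \eqref{dual}, $C_\ell^2$ is $|Q(i/2)|^{2(L-\ell)}$ times the right side of \eqref{sov}. This product is unchanged when $Q$ is rescaled.
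\end{proof}

\begin{lem}\label{lagree}
For $S\in S_n+2\N$, formula \eqref{Ccont} agrees with \eqref{Cdef}.
\end{lem}

\begin{proof}
Multiply \eqref{jump} by $u^j$, integrate over $\R$, and close the contour upwards for $R$ and downwards for $\tR$. Since $\zeta=(-1)^\beta$, we find that $\int x^jQ\omega$ vanishes for $j<S+m$ and equals $2\pi i^\beta/\alpha$ for $j=S+m$. Evaluating $W[Q,R]$ at infinity gives $\alpha=2\nu\,i^\beta q$, where $q$ is the leading coefficient of $Q$. Therefore
\begin{equation}\label{orth}
\int x^jQ^2\omega\,dx=\int x^jQ^2\omega'\,dx=0\quad(j<m),\qquad \int x^mQ^2\omega\,dx=\frac\pi\nu .
\end{equation}
The relation for $\omega'$ follows by integrating by parts. Since $\omega-2\pi\mu_{L-1}\in\M_{L-1}$, we get $\langle Q^2\rangle_L=\langle Q^2\rangle_{L-1}/(2\nu)$.

By \eqref{orth}, the pairing of the $x^jQ^2$, $j<m$, with $\M_{L+1}$ factors through the quotient by the span of $\omega$ and $\omega'$. Let $e_1,\dots,e_m$ be a fixed basis of $\mathcal N$. Up to a constant depending only on $L$,
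\[
\frac D{\langle Q^2\rangle_{L-1}}=\frac{e_1\wedge\dots\wedge e_m\wedge\omega\wedge\omega'}{\mu_1\wedge\dots\wedge\mu_m\wedge\omega\wedge\omega'} .
\]
The denominator does not depend on the state, because the leading pole of $\omega$ is fixed. In the numerator, identify $\M_{L+1}/\mathcal N$ with $\mathbb C^2$ by the leading coefficients at $\pm\infty$. Then $\omega$ and $\omega'$ become $(\omega_+,\omega_-)$ and $(-2\pi\omega_+,2\pi\omega_-)$, with determinant $4\pi\omega_+\omega_-$. So $D=N_L\,\omega_+\omega_-\langle Q^2\rangle_{L-1}$ for a constant $N_L\neq0$. Inserting this in \eqref{sov} gives \eqref{Ccont}.
\end{proof}

\subsection{The continued structure constants}

\begin{lem}\label{lbound}
For $\Re S$ large, $D\neq0$ and $c_\ell$ is polynomially bounded.
\end{lem}

\begin{proof}
By \eqref{factor} and \eqref{deltaas}, $\omega_+\omega_-$ is bounded. By \eqref{ansatz} and \eqref{realbound},
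\[
|Q(x)|\le|\nu|^Ae^{2\pi|x|}(1+|x|)^{-m}
\]
for real $|x|\ge\frac14$, after increasing $A$. The maximum principle on $|u|\le\frac14$, with \eqref{limit}, extends this bound to all real $x$. Since $\ell\le m$, it follows that $\langle Q\rangle_\ell$ is polynomially bounded.

To bound $D$ from below, regard \eqref{ansatz} as a function of the free parameters $\delta$. Let a dot denote a derivative in $\delta$ at the solution of \eqref{qc}. Then $\dot Q(\pm i/2)=0$. At each point $u\in\delta_a+i\Z$, $\dot Q$ has at most a simple pole, with residue $i\varepsilon\,\dot\Theta_aR(u)/(\kappa\,\omega'(\delta_a))$. Since $\alpha\varepsilon=i\kappa$, the function $F=W[\dot Q,Q]$ has residue $\dot\Theta_a/\omega'(\delta_a)$ at $\delta_a+\frac i2$. As in Lemma~\ref{lift}, $\nabla F=\dot VQ^2$ and $F=O(u^{L+1})$. Formula \eqref{res}, with the contour raised by $i/4$, gives
\[
\int\dot VQ^2\mu\,dx=-2\pi\sum_a\frac{\dot\Theta_a\,\mu(\delta_a)}{\omega'(\delta_a)},\qquad\mu\in\mathcal N .
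\]
Take determinants, and put $\Delta=\prod_{a<a'}|\delta_a-\delta_{a'}|$. From the proof of Proposition~\ref{pexist},
\[
|\det\partial v/\partial\delta|\asymp|\nu|^{2m}\Delta,\qquad |\det\partial\Theta/\partial\delta|\asymp|\log\nu|^m .
\]
Also $|\det e_k(\delta_a)|\asymp\Delta$ and $\prod_a|\omega'(\delta_a)|\asymp\Delta^2$. With \eqref{deltaas} we obtain $|D|\asymp|\nu|^{-2m}|\log\nu|^{m^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{pexist} and \ref{preal} give the family on the union of a half-plane and a neighbourhood of the half-line. Part (a) is contained in Propositions~\ref{preal} and \ref{ppoly}.

By \eqref{asym}, the integrals in $D$ and $\langle Q\rangle_\ell$ converge locally uniformly for $\Re\nu>0$. For the latter this uses $\Re\beta>(L-1)/2>\ell-1$. On the half-line, $D>0$ and $\kappa\tk=|\kappa|^2>0$. So $c_\ell$ is holomorphic in $\Omega_n$, after shrinking the neighbourhood and increasing $s_n$. The bounds in (b) are \eqref{deltaas} and Lemma~\ref{lbound}, and the values are given by Lemma~\ref{lagree}. Uniqueness is Carlson's theorem: a polynomially bounded holomorphic function on a right half-plane that vanishes on an arithmetic progression is zero.

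For (c), Proposition~\ref{ppoly} gives $\omega_+\omega_-=0$ at the missing spins, and $\omega_+\omega_-\neq0$ on $S_n+2\N$. By \eqref{key}, $\omega_\pm$ can vanish only on $S_n+2\Z$, and only to first order. Since $\langle Q\rangle_1=1$, the statement about $c_1$ follows.
\end{proof}

\begin{rem}\label{open}
We have not proved that $s_n$ can be chosen independently of $n$. Branch points are excluded on the real half-line and for $\Re S>s_n$, but not elsewhere. For $L=3$, the numerical results of \cite{HSV1,HSV2} indicate that there are none for $\Re S>0$. We also make no claim about the other groupings of operators considered in \cite{HSV2}, or about higher orders in the coupling.
\end{rem}

\end{document}
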